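\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
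\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Negatively Curved Homogeneous Einstein Metrics]
{Large Families of Homogeneous Einstein Metrics\\ of Negative Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Einstein Carnot solvmanifolds of negative sectional curvature whose nilradicals have a center of any prescribed dimension. The brackets come from exterior multiplication between the two middle degrees of an exterior algebra. As an application, we obtain continuous families of negatively curved homogeneous Einstein manifolds in every dimension $n\ge 10$, with at least $(\frac12-o(1))\,n^2\log_2 n$ parameters. We also show that no continuous family exists for $n\le 8$.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this paper is to show that homogeneous Einstein metrics of strictly negative sectional curvature are far more plentiful than the deformations of the rank one symmetric spaces suggest.

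Every such metric is a left-invariant metric on a one-dimensional extension of a nilpotent Lie group. The best understood extensions are the Carnot solvmanifolds of type $(r,s)$, whose nilradical is two-step nilpotent with $r$ generators and an $s$-dimensional center. The symmetric ones have $s=1$, $3$ or $7$. Gordon and Kerr \cite{GK} found a two-parameter family of negatively curved Einstein examples of type $(6,3)$, hence of dimension ten, building on a seven-dimensional example of Leukert \cite{Le}. Heber \cite{Hb} showed that the moduli space of Einstein solvmanifolds has dimension $84$ near the Cayley hyperbolic plane and $8m^2-6m-8$ near $\bH H^{m+1}$, $m\ge2$; see \cite{Ke} for an explicit deformation. This gives about $n^2/2$ negatively curved parameters in dimensions $n$ divisible by four. Further examples of non-positive curvature are in \cite{Wo} and \cite{Lz}. To our knowledge, Heber's families are the largest found so far, and no negatively curved Einstein Carnot solvmanifolds with $s$ unbounded were known. Without the curvature condition, Einstein Carnot solvmanifolds are abundant \cite{Hb}, \cite{E}, \cite{Nk}; the difficulty lies in the sign of the curvature.

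Section 1 collects background material. In Section 2 we attach to a two-step nilpotent bracket a number $\kappa$ which does not increase under direct sums, and we show that $\kappa<2$ forces negative curvature. Clifford modules with $s\geq 2$ just fail this test. In Section 3 we cut the Clifford module $\Lambda\R^s$ down to its two middle degrees. For odd $s$, the result satisfies the Einstein condition with $\kappa\le 2s/(s+1)$, and a modification handles even $s$. Thus \emph{every dimension $s$ of the center occurs in negative curvature}.

Section 4 contains our main result, Theorem \ref{main}: \emph{continuous families of negatively curved homogeneous Einstein manifolds exist in every dimension $n\ge10$, and the number of parameters is at least $(\frac12-o(1))\,n^2\log_2n$.} For instance, we obtain $526$ parameters in dimension $26$, whereas Heber's family in dimension $28$ has $244$.

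In Section 5 we ask whether dimension ten can be lowered. Negatively curved homogeneous Einstein manifolds have been classified up to dimension seven \cite{Al}, \cite{NN}, \cite{Ni}. We prove that there are only finitely many in dimension eight. Among solvmanifolds with two-step nilradical, the range $n\ge10$ is exact. We do not settle dimension nine for nilradicals of higher step, and we do not know whether $n^2\log n$ is the true order of growth.

\section{Preliminaries}

Throughout, \emph{negatively curved} means that all sectional curvatures are strictly negative. By a \emph{$d$-parameter family} we mean a continuous family, indexed by an open cube in $\R^d$, no two members of which are homothetic.

\begin{notation}
Let $\fn$ be a nilpotent metric Lie algebra and $D$ a symmetric positive definite derivation of $\fn$. Form the orthogonal sum $\fs=\R A\oplus\fn$, with $|A|=1$ and $\ad(A)|_\fn=D$. We write $S(\fn,D)$ for the corresponding simply-connected solvmanifold.
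\end{notation}

We will use the following known facts. Parts (i) and (iii) are in \cite{Hb} and the survey \cite{La}, part (ii) is a special case of \cite[Theorem 5.2]{GW}, and part (iv) combines \cite{Ko}, \cite{Hz} and \cite[Section 4]{Hb}.

\begin{proposition}\label{known}
\begin{itemize}
\item[(i)] $S(\fn,D)$ is Einstein if and only if the Ricci operator of $\fn$ is
\begin{equation}\label{einstein}
\Ric_\fn=(\tr D)D-(\tr D^2)\Id .
\end{equation}
The Einstein constant is then $-\tr D^2$.
\item[(ii)] Two solvmanifolds of this form are isometric if and only if their metric Lie algebras are isomorphic.
\item[(iii)] An Einstein solvmanifold $S(\fn,D)$ is determined up to homothety by the isomorphism class of the Lie algebra $\fn$.
\item[(iv)] Every negatively curved homogeneous Einstein manifold is isometric to some $S(\fn,D)$.
\end{itemize}
\end{proposition}

For $P,Q\in\fs$, let $K(P,Q)$ be $|P\wedge Q|^2$ times the sectional curvature of the plane they span. By \cite[7.30]{Bes},
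\begin{equation}\label{sect}
\begin{split}
K(P,Q)={}&-\tfrac34|[P,Q]|^2-\tfrac12\la[P,[P,Q]],Q\ra-\tfrac12\la[Q,[Q,P]],P\ra\\
&+|U(P,Q)|^2-\la U(P,P),U(Q,Q)\ra ,
\end{split}
\end{equation}
where $2\la U(P,Q),V\ra=\la[V,P],Q\ra+\la[V,Q],P\ra$. We have $U(A,A)=0$. For $P,Q\in\fn$, with adjoints taken in $\fn$,
\begin{equation}\label{U}
U(A,Q)=-\tfrac12DQ,\qquad U(P,Q)=-\tfrac12(\ad_P^*Q+\ad_Q^*P)+\la DP,Q\ra A .
\end{equation}

\begin{definition}\label{uniform}
Let $\fv$ and $\fz$ be inner product spaces of dimensions $r$ and $s$, and let $\{Z_i\}$ be an orthonormal basis of $\fz$. A linear map $j:\fz\to\so(\fv)$ is \emph{uniform of type $(r,s)$} if
$$\sum_{i=1}^s j(Z_i)^2=-s\Id\qquad\text{and}\qquad \tr j(Z)^2=-r|Z|^2\quad\text{for all }Z\in\fz .$$
Given the first condition, the second holds as soon as $\tr j(Z)^2$ is a constant multiple of $|Z|^2$.
\end{definition}

\begin{notation}\label{Sjt}
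Let $j$ be uniform of type $(r,s)$, and let $t\ge0$ be an integer. Set
$$\delta=\frac{r+4s}{2r+4s}\in(\tfrac12,1),\qquad \rho=1+\frac{t(r+4s)}{(r+2s)^2}\le 1+\frac tr .$$
Let $\fu=\R^t$, and extend each $j(Z)$ by zero to $\fv\oplus\fu$. On $\fn=\fv\oplus\fu\oplus\fz$ define a $\fz$-valued bracket by making $\fz$ central and putting
$$\la[X,Y],Z\ra=\sqrt\rho\,\la j(Z)X,Y\ra,\qquad X,Y\in\fv\oplus\fu,\ Z\in\fz .$$
Let $D$ act by $\frac12$, $\delta$, $1$ on $\fv$, $\fu$, $\fz$ respectively, and write $S(j,t)=S(\fn,D)$. Its dimension is $r+s+t+1$. The manifold $S(j,0)$ is the \emph{Carnot solvmanifold} defined by $j$.
\end{notation}

For $t=0$, the next lemma is one direction of the criterion of Eberlein and Heber proved in \cite[Section 2]{GK}. That an abelian factor may be added is also known; see \cite{La}.

\begin{lemma}\label{ein}
$S(j,t)$ is Einstein, and its Einstein constant depends only on $r$, $s$ and $t$.
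\end{lemma}

\begin{proof}
The operator $\Ric_\fn$ equals $\frac\rho2\sum j(Z_i)^2=-\frac{\rho s}2\Id$ on $\fv$, zero on $\fu$, and $\frac{\rho r}4\Id$ on $\fz$. Since $\tr D=\rho(\frac r2+s)$ and $\tr D^2=\rho(\frac r4+s)$, equation \eqref{einstein} holds.
\end{proof}

\section{A Criterion for Negative Curvature}

\begin{definition}\label{kappa}
Let $j:\fz\to\so(\fv)$ be any linear map. For $P=X+Z$ and $Q=Y+W$, with $X,Y\in\fv$ and $Z,W\in\fz$, set
\begin{align*}
E_j(P,Q)&=|j(Z)Y+j(W)X|^2-4\la j(Z)X,j(W)Y\ra,\\
F(P,Q)&=|Z\otimes Y-W\otimes X|^2+2\,|X\wedge Y|\,|Z\wedge W| .
\end{align*}
Let $\kappa(j)$ be the least $\kappa\ge0$ such that $E_j\le\kappa F$.
\end{definition}

The identity
$$E_j(P,Q)=|j(Z)Y-j(W)X|^2+4\la[j(W),j(Z)]X,Y\ra$$
shows that $\kappa(j)$ is finite and that $E_j$, like $F$, depends only on $P\wedge Q$. By diagonalizing two quadratic forms on a plane, we can therefore arrange that $X\perp Y$ and $Z\perp W$ whenever this is convenient. In that case $F=(|Z||Y|+|W||X|)^2$.

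Note that $\kappa(\lambda j)=\lambda^2\kappa(j)$. Also, $\kappa$ does not increase when we pass to a subspace of $\fz$ or to an invariant subspace of $\fv$.

\begin{lemma}\label{sum}
Let $j=j'\oplus j''$ act on $\fv'\oplus\fv''$. Let $F'$ and $F''$ be the values of $F$ obtained by projecting $X$ and $Y$ to $\fv'$ and $\fv''$. Then $F'+F''\le F$. Consequently $\kappa(j)=\max\{\kappa(j'),\kappa(j'')\}$.
\end{lemma}

\begin{proof}
Both $E_j$ and $|Z\otimes Y-W\otimes X|^2$ are additive over the two summands. So is the Gram matrix of $X,Y$. Minkowski's determinant inequality for $2\times2$ matrices then gives $|X'\wedge Y'|+|X''\wedge Y''|\le|X\wedge Y|$.
\end{proof}

\begin{theorem}\label{crit}
If $j$ is uniform and $\rho\,\kappa(j)<2$, then $S(j,t)$ is negatively curved.
\end{theorem}

The computation below follows the one made by Boggino \cite{Bo} and Damek \cite{Da} for algebras of Heisenberg type. For Carnot solvmanifolds, the reduction to an inequality on planes in $\fn$ is due to Leukert \cite{Le}.

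\begin{proof}
Every plane in $\fs$ has a basis $P+aA$, $Q$, where $P=X+Z$ and $Q=Y+W$ with $X,Y\in\fv\oplus\fu$ and $Z,W\in\fz$. We expand $K(P+aA,Q)$ in powers of $a$, using \eqref{sect} and \eqref{U}. The constant term is $-\frac34|[X,Y]|^2+\frac\rho4E_j-\Delta$, where
$$\Delta=\la DP,P\ra\la DQ,Q\ra-\la DP,Q\ra^2 .$$
The five terms of \eqref{sect} contribute to the coefficient of $a$ the multiples $-\frac32$, $-\frac34$, $0$, $\frac14$, $\frac12$ of $\la[X,Y],W\ra$. They contribute to the coefficient of $a^2$ the multiples $-\frac34$, $-\frac12$, $0$, $\frac14$, $0$ of $|DQ|^2$. Hence
$$-4K(P+aA,Q)=3|[X,Y]+aW|^2+a^2(4|DQ|^2-3|W|^2)+4\Delta-\rho E_j .$$
Replacing the eigenvalue $\delta$ by $\frac12$ can only decrease $|DQ|$ and $\Delta$. Thus
$$4\Delta\ge|X\wedge Y|^2+2|Z\otimes Y-W\otimes X|^2+4|Z\wedge W|^2 ,$$
and we obtain
\begin{equation}\label{key}
\begin{split}
-4K(P+aA,Q)\ge{}&3|[X,Y]+aW|^2+a^2|Q|^2\\
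&+(|X\wedge Y|-2|Z\wedge W|)^2+(2F-\rho E_j).
\end{split}
\end{equation}
By Lemma \ref{sum}, extending $j$ by zero does not change $\kappa(j)$. So the last term is at least $(2-\rho\kappa(j))F$, and all four terms are non-negative. If all four vanish, then $a=0$, $F=0$ and $|X\wedge Y|=2|Z\wedge W|$. This forces $P\wedge Q=0$, which is impossible for a basis.
\end{proof}

\section{Examples: Two Degrees of an Exterior Algebra}

\begin{notation}\label{rs}
For $s\ge1$ set
$$r_s=\binom{s+1}{(s+1)/2}\quad\text{if $s$ is odd},\qquad r_s=2s\binom{s}{s/2}\quad\text{if $s$ is even}.$$
\end{notation}

\begin{theorem}\label{examples}
For every $s\ge1$ and every positive multiple $r$ of $r_s$, there is a uniform map $j$ of type $(r,s)$ with
$$\kappa(j)\le\frac{2s}{s+1}\quad\text{if $s$ is odd},\qquad \kappa(j)\le\frac{18s}{9s+2}\quad\text{if $s$ is even}.$$
In particular, $S(j,0)$ is a negatively curved Einstein Carnot solvmanifold of type $(r,s)$.
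\end{theorem}

To construct these maps, let $m=2k+1$ and $\fv_m=\Lambda^k\R^m\oplus\Lambda^{k+1}\R^m$. Define $j_m:\R^m\to\so(\fv_m)$ by
$$j_m(Z)(\alpha,\beta)=(-\iota_Z\beta,\ Z\wedge\alpha).$$
Creation operators between two consecutive degrees also occur in operator space theory, as the spaces $H_n^k$ of Neal and Russo \cite{NR}.

For even $s$ we need one more generator. View $\fv_m\otimes\bC$ as a real inner product space, and let $\Gamma(\alpha,\beta)=\frac{\sqrt{-1}}3(\alpha,-\beta)$. This operator is skew, anticommutes with every $j_m(Z)$, and satisfies $\Gamma^2=-\frac19\Id$. On $\R^m\oplus\R e$, with $e$ a unit vector, define
$$\hat\jmath_m(Z+be)=j_m(Z)+b\Gamma .$$

\begin{lemma}\label{one}
$\kappa(j_m)\le\kappa(\hat\jmath_m)\le1$.
\end{lemma}

\begin{proof}
The first inequality follows by restriction. Likewise $\hat\jmath_1$ is a restriction of $\hat\jmath_3$, so we may assume that $m\ge3$.

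Without changing $P\wedge Q$, we can arrange first that $W\perp e$ and then that $Z\perp W$. Replacing $X$ by $|W|X$ and $Y$ by $|Z|Y$, we may take $Z$ and $W$ to be unit vectors. For a suitable orthonormal basis $\{e_i\}$ of $\R^m$ we then have
$$Z=ce_1+be,\quad W=e_2,\quad b^2+c^2=1,\qquad F=|X|^2+|Y|^2+2|X\wedge Y| .$$
Write $J_i=j_m(e_i)$. Anticommutation gives $\la\Gamma Y,J_1Y\ra=0$ and
$$\la\Gamma X,J_2Y\ra=-\la\Gamma Y,J_2X\ra=\la\Gamma J_2X,Y\ra .$$
Expanding the definition of $E$, we find $E_{\hat\jmath_m}=B+2\la MX,Y\ra$, where
\begin{align*}
B&=c^2|J_1Y|^2+\tfrac19b^2|Y|^2+|J_2X|^2-2c\la J_1X,J_2Y\ra,\\
M&=c[J_2,J_1]-3b\,\Gamma J_2 .
\end{align*}
The operator $M$ is skew, so $|\la MX,Y\ra|\le\|M\|\,|X\wedge Y|$. It therefore suffices to prove
\begin{equation}\label{two}
B\le|X|^2+|Y|^2\qquad\text{and}\qquad\|M\|\le1 .
\end{equation}

Let $\omega$ run over the monomials in $e_3,\dots,e_m$. Put
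$$(f_0,f_1,f_2)=\begin{cases}(\omega,\ e_1\wedge\omega,\ e_2\wedge\omega)&\text{if }\deg\omega=k,\\
(e_1\wedge e_2\wedge\omega,\ -e_2\wedge\omega,\ e_1\wedge\omega)&\text{if }\deg\omega=k-1.\end{cases}$$
In both cases
$$J_if_0=f_i,\quad J_if_i=-f_0\quad(i=1,2),\qquad J_1f_2=J_2f_1=0 .$$
The remaining monomials of $\fv_m$ are $\omega$ with $\deg\omega=k+1$ and $e_1\wedge e_2\wedge\omega$ with $\deg\omega=k-2$. They are annihilated by $J_1$ and $J_2$. On every monomial, $3\Gamma$ acts by $\pm\sqrt{-1}$. So we need only check \eqref{two} on the complex span of one triple.

Write $X=\sum x_if_i$ and $Y=\sum y_if_i$. Then
$$B=c^2(|y_0|^2+|y_1|^2)+\tfrac19b^2|Y|^2+|x_0|^2+|x_2|^2-2c\operatorname{Re}(x_1\bar y_2).$$
The last term is at most $|x_1|^2+c^2|y_2|^2$, so $B\le|X|^2+(c^2+\frac19b^2)|Y|^2$.

Next, $Mf_2=cf_1\pm\sqrt{-1}\,bf_0$ is a unit vector, while $M$ maps $f_0$ and $f_1$ into $\bC f_2$. Since $M$ is skew-Hermitian, its norm on this span is $1$.
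\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
A direct sum of uniform maps is uniform. By Lemma \ref{sum} and Theorem \ref{crit}, it is enough to construct $j$ for $r=r_s$.

The operator $-\sum_iJ_i^2$ acts by $m-k$ on $\Lambda^k\R^m$ and by $k+1$ on $\Lambda^{k+1}\R^m$. Both numbers equal $(m+1)/2$. The quadratic form $\tr j_m(Z)^2$ is $\mathrm O(m)$-invariant, hence a multiple of $|Z|^2$. For odd $s$, it follows that $j=\sqrt{2s/(s+1)}\;j_s$ is uniform of type $(r_s,s)$. Lemma \ref{one} gives the bound on $\kappa(j)$.

For even $s$, take $m=s-1$. The sum of the squares of $\hat\jmath_m$ over the basis $e_1,\dots,e_m,e$ is $-(\frac s2+\frac19)\Id$. Since $\tr(J_i\Gamma)=0$, the form $\tr\hat\jmath_m(Z)^2$ is diagonal in this basis. Let $j'$ be the direct sum of the $s$ maps obtained from $\hat\jmath_m$ by permuting the basis cyclically. Then $\tr j'(Z)^2$ is a multiple of $|Z|^2$, and $\kappa(j')\le1$. Thus $j=\sqrt{18s/(9s+2)}\;j'$ is uniform of type $(r_s,s)$ and satisfies the bound.
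\end{proof}

When $s=3$, the divisibility condition can be removed.

\begin{proposition}\label{three}
For every $r\ge6$ there is a negatively curved Einstein Carnot solvmanifold of type $(r,3)$.
\end{proposition}

\begin{proof}
Write $r=3p+4q$ with $p,q\ge0$. Under the Hodge star, $j_3$ becomes the direct sum of the cross product on $\R^3$ and its negative. So the map $Z\mapsto\sqrt{3/2}\,Z\times{}$ is uniform with $\kappa\le\frac32$. Let $j'$ be the sum of $p$ copies of it, acting on $\fv'=\R^{3p}$.

Let $j''(Z)$ be left multiplication by $Z\in\operatorname{Im}\bH=\R^3$ on $\fv''=\bH^q$. This map is uniform. For $X\perp Y$ and $Z\perp W$ we have
$$E_{j''}\le(|Z||Y|+|W||X|)^2+4|X||Y||Z||W|\le2F ,$$
so $\kappa(j'')\le2$.

For $j=j'\oplus j''$, Lemma \ref{sum} gives $2F-E_j\ge\frac12F'$. By \eqref{key}, a plane of non-negative curvature in $S(j,0)$ must satisfy
$$a=0,\qquad F'=0,\qquad |X\wedge Y|=2|Z\wedge W| .$$
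Choose its basis with $X\perp Y$ and $Z\perp W$. Then $F'=0$ gives $|Z||Y'|=|W||X'|=0$. If $Z$ and $W$ are both non-zero, then $X'=Y'=0$. If instead $W=0$, say, then $Y\ne0$ and $|X||Y|=0$. Hence $X=0$ and $Z\neq 0$, and again $X'=Y'=0$.

The plane therefore lies in $\bH^q\oplus\fz$, and not in $\fz$, so $q\ge1$. The formula in the proof of Theorem \ref{crit} gives it the same curvature as in $S(j'',0)=\bH H^{q+1}$. That curvature is negative, a contradiction.
\end{proof}

The case $p=2$, $q=0$ is the manifold that Gordon and Kerr deform in \cite[Section 3]{GK}.

\section{Continuous Families}

Set
$$d(r,s)=\tfrac12\,sr(r-1)-r^2-s^2+1 .$$

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] For every $n\ge10$ there is a $\frac12(n^2-11n+12)$-parameter family of negatively curved Einstein Carnot solvmanifolds of dimension $n$.
\item[(ii)] For every $s\ge3$ and every positive multiple $r$ of $r_s$, there is a $d(r,s)$-parameter family of negatively curved Einstein Carnot solvmanifolds of type $(r,s)$.
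\item[(iii)] Let $s\ge3$ be odd and let $n\ge sr_s+s+1$. Let $r$ be the largest multiple of $r_s$ not exceeding $n-s-1$. Then there is a $d(r,s)$-parameter family of negatively curved Einstein solvmanifolds of dimension $n$.
\end{itemize}
In particular, as $n\to\infty$ through all integers, there are families of $n$-dimensional negatively curved homogeneous Einstein manifolds with $(\frac12-o(1))\,n^2\log_2n$ parameters.
\end{theorem}

Our examples have large symmetry groups and need not be smooth points of the set of uniform maps. We therefore deform them by means of invariant theory. The description of Einstein brackets as minimal vectors, and the resulting parameter count, go back to Heber \cite{Hb}; see also \cite{E}.

\begin{lemma}\label{deform}
Suppose that $S(j_0,t)$ is negatively curved for some uniform $j_0$ of type $(r,s)$, and that $d=d(r,s)>0$. Then there is a $d$-parameter family of negatively curved manifolds $S(j,t)$ with $j$ uniform of type $(r,s)$.
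\end{lemma}

\begin{proof}
Identify the space of linear maps $\R^s\to\so(r)$ with $\mathcal V=\so(r)\otimes\R^s$. The group $G=\SL(r,\R)\times\SL(s,\R)$ acts on it by $(g,h)(C\otimes z)=gCg^t\otimes hz$.

Let $\mathcal M$ be the set of vectors having minimal norm in their $G$-orbits. We use two results of Richardson and Slodowy \cite{RS}. First, $j\in\mathcal M$ if and only if $\la\xi\cdot j,j\ra=0$ for every symmetric $\xi$ in the Lie algebra of $G$. Here this says that $\sum j(Z_i)^2$ and $(\tr j(Z_i)j(Z_l))_{i,l}$ are scalar matrices. So the non-zero elements of $\mathcal M$ are the positive multiples of the uniform maps. Secondly, the closure of each $G$-orbit meets $\mathcal M$ in exactly one orbit of $\SO(r)\times\SO(s)$, and the resulting map $\mathcal V\to\mathcal M/(\SO(r)\times\SO(s))$ is continuous.

Let $\mathcal U$ be the set of uniform $j$ for which $S(j,t)$ is negatively curved. It is non-empty, semialgebraic, and invariant under $\mathrm O(r)\times\mathrm O(s)$. The cone $\R_+\mathcal U$ is open in $\mathcal M$. Hence the set $\Omega$ of all $j$ whose orbit closure meets $\R_+\mathcal U$ is a non-empty open subset of $\mathcal V$.

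Let $\hat G$ be the finite extension of $G$ in which determinants $\pm1$ are allowed. Let $\pi:\mathcal V\to\R^l$ be given by homogeneous generators of the algebra of $\hat G$-invariant polynomials. Since $G$ is semisimple, the transcendence degree of this algebra is the codimension of a generic orbit \cite[Sections 2.3 and 3.2]{PV}. It is therefore at least $\dim\mathcal V-\dim G=d+1$, and $\pi$ has rank at least $d+1$ on a dense open set.

The map $\pi$ is constant on orbit closures. Thus $\pi(\R_+\mathcal U)=\pi(\Omega)$, and this set has dimension at least $d+1$. By homogeneity, $\dim\pi(\mathcal U)\ge d$. The map $\mathcal U\to\pi(\mathcal U)$ has a semialgebraic section, which is continuous on some $d$-dimensional cell. We obtain a continuous family in $\mathcal U$, indexed by a $d$-cube, whose members are pairwise inequivalent under $\mathrm O(r)\times\mathrm O(s)$.

An isomorphism between the metric Lie algebras of $S(j,t)$ and $S(j',t)$ fixes $A$ and hence preserves the eigenspaces $\fv$, $\fu$, $\fz$. It thus yields an equivalence of $j$ and $j'$. By Proposition \ref{known}(ii), the members of our family are pairwise non-isometric. Their Einstein constants agree, so they are pairwise non-homothetic.
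\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{three} and Lemma \ref{deform}, since $d(n-4,3)=\frac12(n^2-11n+12)$. Part (ii) follows in the same way from Theorem \ref{examples}.

For (iii), put $t=n-s-1-r$. Then $t<r_s$ and $r\ge sr_s$, so $\rho<1+1/s$. The map $j$ of Theorem \ref{examples} satisfies
$$\rho\,\kappa(j)<\frac{s+1}s\cdot\frac{2s}{s+1}=2 .$$
Now apply Theorem \ref{crit} and Lemma \ref{deform}.

Finally, $r_s\le2^s$ for odd $s$. Given a large $n$, apply (iii) with the largest odd $s$ such that $s2^s+s+1\le n$. Then $s=(1-o(1))\log_2n$ and $r=(1-o(1))n$. Hence $d(r,s)=(\frac12-o(1))\,n^2\log_2n$.
\end{proof}

\begin{remark}
These counts are lower bounds. For $n=10$, part (i) gives one parameter, while \cite{GK} gives two. For $n=4m+4$, part (i) gives Heber's number $8m^2-6m-8$.
\end{remark}

\section{Low Dimensions}

\begin{theorem}\label{finite}
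Up to homothety, there are only finitely many negatively curved homogeneous Einstein manifolds of dimension at most eight.
\end{theorem}

By Proposition \ref{known}, we must show that only finitely many Lie algebras $\fn$ of dimension at most seven occur. There are finitely many nilpotent Lie algebras of dimension at most six. In dimension seven we use the classification of Fern\'andez-Culma \cite{FC}. With finitely many exceptions, the nilradical of an Einstein solvmanifold is a real form of a member of one of the five curves $1.1(i_\lambda)$, $1.2(i_\lambda)$, $1.3(i_\lambda)$, $2.1(i_\lambda)$, $3.1(i_\lambda)$. The eigenvalues of $D$ do not depend on the real form \cite[Theorem 6]{Nk}. After scaling the metric, they are respectively
\begin{equation}\label{types}
\begin{gathered}
(1,2,3,4,5,6,7),\quad(1,1,2,2,3,3,4),\quad(1,2,2,3,3,4,5),\\
(3,5,6,8,9,11,14),\quad(1,1,1,2,2,2,3).
\end{gathered}
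\end{equation}
We will rule these out with the following inequalities.

\begin{lemma}\label{tests}
Let $S(\fn,D)$ be negatively curved. Let $X,Y,Z,W$ denote unit eigenvectors of $D$ with eigenvalues $x,y,z,w$.
\begin{itemize}
\item[(a)] If $x<z$ and $[X,Z]=0$, then $|\ad_X^*Z|^2<4xz$.
\item[(b)] If $z=x+y$, $w=2x+y$ and $[Z,W]=0$, then
$$\frac{\la[X,Y],Z\ra^2}{3|[Y,Z]|^2+4yz}+\frac{\la[X,Z],W\ra^2}{4zw}<1 .$$
\item[(c)] If $x<y$, $w=2x+y$ and $[X,W]=0$, then
$$\la[X,[X,Y]],W\ra^2<\bigl(3|[X,Y]|^2+4xy-|\ad_X^*Y|^2\bigr)\bigl(4xw-|\ad_X^*W|^2\bigr),$$
and both factors are positive.
\end{itemize}
\end{lemma}

\begin{proof}
Eigenvalues add under brackets. So for $V\in\fn$ orthogonal to $Z$, equations \eqref{sect} and \eqref{U} give
\begin{equation}\label{jac}
4K(Z,V)=|\ad_V^*Z+\ad_Z^*V|^2-3|[Z,V]|^2-2\la[Z,[Z,V]],V\ra-4z\la DV,V\ra .
\end{equation}
Taking $V=X$ proves (a).

For (b), take $V=\alpha Y+\beta W\ne0$ and keep only the $X$-component in the first term. The third term vanishes, and we get
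$$\bigl(\alpha\la[X,Y],Z\ra+\beta\la[X,Z],W\ra\bigr)^2<\alpha^2(3|[Y,Z]|^2+4yz)+4zw\beta^2 .$$
Optimizing over $\alpha$ and $\beta$ gives (b).

For (c), use \eqref{jac} with $X$ in place of $Z$ and with $V=\alpha Y+\beta W$. Then $-4K(X,V)$ is a positive definite form in $(\alpha,\beta)$. Its diagonal entries are the two factors, and its off-diagonal entry is $\la[X,[X,Y]],W\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that $S(\fn,D)$ is Einstein and negatively curved, with eigenvalues as in \eqref{types}. Let $\fn_a$ be the $a$-eigenspace of $D$, and fix an orthonormal eigenbasis of $\fn$. For a unit vector $V\in\fn_a$, let $\Out(V)=\tr(\ad_V^*\ad_V)$. Let $\In(V)$ be the sum of $\la[X,Y],V\ra^2$ over all unordered pairs of basis vectors. Equation \eqref{einstein} gives
\begin{equation}\label{bal}
\In(V)-\Out(V)=2(a\tr D-\tr D^2).
\end{equation}
Write $m_{ab}$ for the sum of $|[X,Y]|^2$ over the unordered pairs of basis vectors with $X\in\fn_a$ and $Y\in\fn_b$. When $\fn_a$ is a line, $e_a$ denotes its basis vector.

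\smallskip
\emph{Type $(1,1,1,2,2,2,3)$.} By \eqref{bal}, $m_{12}=24$, and $\In=\Out$ on $\fn_2$. So some unit vector $Z\in\fn_2$ has $\In(Z)=\Out(Z)\ge8$. Since $\dim\fn_1=3$, we have $|\ad_X^*Z|^2=\In(Z)$ for all unit vectors $X$ in some two-plane of $\fn_1$. Since $\dim\fn_3=1$, one of these vectors commutes with $Z$. This contradicts (a).

\smallskip
\emph{Type $(3,5,6,8,9,11,14)$.} Here $m_{3,5}+m_{3,6}+m_{3,8}+m_{3,11}=\Out(e_3)=728$. By (a), $m_{3,6}<108$ and $m_{3,11}<168$. Applying (b) to $(e_3,e_5,e_8,e_{11})$ gives $m_{3,5}/160+m_{3,8}/352<1$. The sum is therefore less than $628$, a contradiction.

\smallskip
\emph{Type $(1,2,2,3,3,4,5)$.} Summing \eqref{bal} over bases of $\fn_1$, $\fn_3$ and $\fn_5$ gives
$$m_{12}+m_{13}+m_{14}=96,\quad m_{12}-m_{13}-m_{23}=-32,\quad m_{14}+m_{23}=64 .$$
Hence $m_{13}=32$. As $\fn_4$ is a line, some unit vector $Z\in\fn_3$ has $|[e_1,Z]|^2=32$. Write $\Out(Z)=32+\sigma$. Then $|\ad_{e_1}^*Z|^2=\In(Z)=16+\sigma$. Let $Y$ be the unit vector along $\ad_{e_1}^*Z$, so that $|[Y,Z]|^2\le\sigma$. Applying (b) to $(e_1,Y,Z,e_4)$ gives
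$$\frac{16+\sigma}{3\sigma+24}+\frac23<1,$$
which is false.

\smallskip
\emph{Type $(1,1,2,2,3,3,4)$.} From \eqref{bal} on $\fn_4$ and $\fn_3$ we get $m_{13}=40-m_{22}$ and $m_{12}=56-m_{22}$. Choose an orthonormal basis $Z,Z'$ of $\fn_2$ with $Z'\perp[\fn_1,\fn_1]$. Then $\Out(Z')=24$. So $Z'$ contributes $24-m_{22}$ to $m_{12}$, and $Z$ contributes $32$. Thus $\In(Z)=8+m_{22}$.

There is an orthonormal basis $X,Y$ of $\fn_1$ with $|[X,Z]|^2=|[Y,Z]|^2=16$. With $W=\frac14[X,Z]$, part (b) gives $(8+m_{22})/56+\frac23<1$. It follows that $m_{22}<\frac{32}3$, and so $m_{13}>\frac{88}3$ and $m_{12}>\frac{136}3$.

Now let $X$ vary over the unit vectors of $\fn_1$. Let $\mu$ and $\nu$ be the squared Hilbert--Schmidt norms of $\ad_X$ on $\fn_2$ and on $\fn_3$. Each is at least its mean value on a closed half of the projective line. Two such halves meet, so we may fix $X$ with $\mu>\frac{68}3$ and $\nu>\frac{44}3$.

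Let $V$ be the unit vector along $\ad_X^*e_4$, and complete it to an orthonormal basis $V,V'$ of $\fn_3$. Then $[X,V']=0$, so (a) gives $|\ad_X^*V|^2=\mu-|\ad_X^*V'|^2>\mu-12$. Apply (c) with $Y$ the unit vector along $\ad_X^*V$ and $W=e_4$. We obtain $\nu(\mu-12)<(3\mu+8)(16-\nu)$. This means $\nu<12+44/(\mu-1)<\frac{44}3$, a contradiction.

\smallskip
\emph{Type $(1,2,3,4,5,6,7)$.} Put $t=m_{16}$, $u=m_{25}$, $v=m_{15}$ and $h=112-t-u$. The linear equations \eqref{bal} give
$$m_{12}=m_{34}=h,\quad m_{13}=112-v,\quad m_{14}=u,\quad m_{23}=v,\quad m_{24}=56+t-v .$$
By (a), $t<28$ and $u<56$. The Jacobi identity for $e_1,e_2,e_3$ gives $m_{23}m_{15}=m_{13}m_{24}$, that is,
\begin{equation}\label{v}
v=\frac{112(56+t)}{168+t}<48 .
\end{equation}
In particular $m_{24}>t$. The Jacobi identity for $e_1,e_2,e_4$ gives $|h\pm u|=\sqrt{t\,m_{24}}$. The plus sign is impossible, as $h+u>84$. Hence $|h-u|\ge t$. Since $u<56$, this forces $h\ge56$, or equivalently $t+u\le56$.

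Applying (c) to $(X,Y,W)=(e_2,e_3,e_7)$ gives
$$uv<(3v+24-h)(56-u)\le(3v-32)(56-u)<\tfrac73v(56-u),$$
so $u<39.2$. Applying (b) to $(e_3,e_1,e_4,e_7)$ gives
$$\frac{112-v}{3u+16}<1-\frac h{112}\le\frac12,$$
so $v>104-\frac32u$. Thus $v>45.2$, and \eqref{v} shows that $t>19$. But then $u<37$ and $v>48.5$, contradicting \eqref{v}.
\end{proof}

There are only finitely many real two-step nilpotent Lie algebras of dimension at most eight; see \cite{BDG} and the references there. Combining this with Proposition \ref{known} and Theorems \ref{main} and \ref{finite}, we obtain:

\begin{corollary}
Continuous families of $n$-dimensional negatively curved Einstein solvmanifolds with two-step nilradical exist if and only if $n\ge10$. For $n\ne9$, the same equivalence holds among all negatively curved homogeneous Einstein manifolds.
\end{corollary}

\end{document}
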